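# At most two modes survive: small-data soliton resolution for Schrödinger equations with a generic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of all small solutions of the discrete nonlinear Schrödinger equation with a generic potential having any number of eigenvalues. Each solution splits into radiation and an exact localized solution with at most two frequencies. This proves, for generic potentials, a conjecture of Maeda. No Fermi golden rule is assumed: we prove that it holds at every order for a fixed nonlinearity and a generic potential. The same method removes this hypothesis from the small-data soliton resolution theorem for the cubic NLS on $\mathbb R^3$.

## 1. Introduction

Consider
$$i\partial_tu=Hu+f(u),\qquad H=-\Delta+V,\qquad f(u)=\kappa|u|^{p-1}u,\quad\kappa=\pm1,\tag{1}$$
on $\mathbb Z^d$ or $\mathbb R^3$. The essential spectrum of $H$ is $B=[0,4d]$ or $B=[0,\infty)$, respectively. Let $e_1,\dots,e_N$ be the eigenvalues and $\phi_1,\dots,\phi_N$ real normalized eigenfunctions.

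**Known results on $\mathbb Z$** (with $p=7$ to leading order). For $N=1$, small solutions split into a standing wave and radiation [CT, KPS]. Cuccagna [C] observed that, because $B$ is bounded, all the harmonics $e_1+n(e_2-e_1)$ can miss it. A convergent normal form then decouples the two modes from the radiation, and they oscillate forever. For $N=2$, Maeda constructed the resulting two-frequency solutions and proved that they attract all small solutions [M1]. He treated the resonant case $N=2$ assuming a Fermi golden rule (FGR) [M2]. Both papers leave $N\ge3$ open. They conjecture that there is no quasi-periodic solution with three modes, the reason given in [M2] being that the harmonics are then generically dense.

**Known results on $\mathbb R^3$.** After [S, TY, SW], Cuccagna and Maeda proved that small solutions split into one standing wave and radiation for every $N$, assuming the FGR [CM1, CM2]. Genericity of the FGR was known when the Taylor coefficients of the *nonlinearity* may be varied ([BC]; for NLS, under a further hypothesis on $V$, [CM2]). To my knowledge it was not known for a fixed nonlinearity and resonances of arbitrary order. The survey [CM3] discusses this difficulty.

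Let $X$ be the Banach space of real potentials on $\mathbb Z^d$ with $\sum(1+|n|)|V(n)|<\infty$.

**Theorem 1.** *Let $d=1$ and $p\ge7$ be odd, or let $d\ge3$ and $p=3$. For every $V$ in an open dense subset of $X$ there are, on a ball about $0\in\mathbb C^N$,*

- *a real-analytic map $\Phi(z)=\sum z_j\phi_j+O(|z|^p)$ with exponentially decaying values,*
- *real frequencies $\varpi_j=e_j+O(|z|^2)$ depending only on $|z_1|,\dots,|z_N|$,*
- *a closed set $Z$, invariant under rotation of each coordinate,*

*with the following properties.*

**(a)** *For $z\in Z$, $\Phi\big((e^{-i\varpi_jt}z_j)_j\big)$ solves (1). Every $z\in Z$ has at most two nonzero coordinates. The set $Z$ contains the axes, and it contains the $(i,j)$ coordinate plane whenever $e_i+\mathbb Z(e_j-e_i)$ misses $B$. If $p=3$, it is exactly the union of these axes and planes.*

**(b)** *If $\|u(0)\|_{\ell^2}$ is small enough, there are $z^+\in Z$, $\eta_+\in\ell^2$ and real $\theta_j(t)$ such that*
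$$\big\|u(t)-\Phi\big((e^{i\theta_j(t)}z^+_j)_j\big)-e^{it\Delta}\eta_+\big\|_{\ell^2}\to0\qquad(t\to+\infty).$$

**(c)** *Every small solution with precompact orbit in $\ell^2$, in particular every small quasi-periodic solution, is one of the solutions in (a).*

The case $d=1$, $p=7$ is Maeda's equation, with his class of potentials.

**Theorem 2.** *Consider (1) on $\mathbb R^3$ with $p=3$. For a residual set of real Schwartz potentials, the following holds whenever $N\ge2$. All hypotheses of [CM2], including the FGR, are satisfied. Consequently, for every $u(0)$ small in $H^1$ there are $j$, $z(t)\in\mathbb C$ and $\eta_+\in H^1$ such that $|z(t)|$ converges and*
$$\|u(t)-Q_j(z(t))-e^{it\Delta}\eta_+\|_{H^1}\to0 .$$
*Here $Q_j(z)=z\phi_j+o(z)$ are the small standing waves.*

In Theorem 2 the new statement is the genericity; the consequence is the main theorem of [CM2]. We claim nothing about exceptional potentials. For $d=1$ we do not decide whether $Z$ contains further two-mode tori.

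**Method.** With three modes, the harmonics no longer miss $B$. But after discarding the monomials dominated by a resonant one, only finitely many arithmetic progressions of harmonics remain. On these there are no small divisors, and Cuccagna's idea applies. We implement it by a fixed point, as in [M1], and obtain a convergent version of the refined profile of [CM2] (§4–5). The genericity of the FGR is proved in §6–8.

**Notation.** Put $R(\lambda)=(H-\lambda)^{-1}$ and $R^\pm(\lambda)=R(\lambda\pm i0)$, with a subscript $0$ when $V=0$. The spectral density $T=(R^+-R^-)/2\pi i$ is real, symmetric and nonnegative. $P_c$ is the projection onto the continuous spectrum. On the lattice, $\|\cdot\|$ is the $\ell^2$ norm, $Y=e^{-a|n|}\ell^2$ and $w=e^{-a|n|/2}$, with $a>0$ small. The space $Y$ is an algebra.

## 2. Linear theory on the lattice

Let $b=c_0+\sum c_i(\xi_i+\xi_i^{-1})$, with at least two of the $c_i$ ($i\ge1$) nonzero. Then
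$$\mu+\mu^{-1}-b(\xi)\ \text{ is an irreducible Laurent polynomial.}\tag{2}$$
Indeed, $b-2$ has simple zeros, so the discriminant $b^2-4$ is not a square.

Let $h(\xi)=2d-\sum(\xi_i+\xi_i^{-1})$ be the symbol of $-\Delta$. For real $\lambda\notin\{0,4,\dots,4d\}$, let $\Sigma_\lambda$ be the set $\{h=\lambda\}$ in the unit torus if $\lambda\in B$, in $\mathbb R_+^d$ if $\lambda<0$, and in $\mathbb R_-^d$ if $\lambda>4d$. The following Rellich-type argument is standard; compare [IM].

**Lemma 3.** *Let $g$ be finitely supported. If $\hat g(\xi)=\sum g(n)\xi^n$ vanishes on $\Sigma_\lambda$, then $R_0^+(\lambda)g$ is finitely supported. For $\lambda\in B$, this applies whenever $\langle R_0^+(\lambda)g,g\rangle$ is real.*

*Proof.* For $d=1$, $\Sigma_\lambda$ consists of the two simple roots of $h-\lambda$. For $d\ge3$ it is a maximal totally real submanifold of the irreducible hypersurface $\{h=\lambda\}$, hence Zariski dense. In both cases $h-\lambda$ divides $\hat g$. Finally, $\operatorname{Im}\langle R_0^+g,g\rangle$ is the integral of $|\hat g|^2$ against a positive density on $\Sigma_\lambda$. ∎

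There are no finitely supported eigenfunctions, as one sees from a point of the support with largest first coordinate.

For $d=1$, call $V$ *regular* if $0$ and $4$ are not resonances. For $d\ge3$, call it regular if $1+VR_0^\pm(\lambda)$ is invertible on $\ell^1$ for all $\lambda\in B$.

**Lemma 4.** *Regular potentials form an open dense set. On it, the eigenvalues lie outside $B$, their total multiplicity is finite and locally constant, and the spectrum in $B$ is absolutely continuous. The operator $wT(\lambda)w$ is continuous in $(\lambda,V)$ for $\lambda\in B\setminus4\mathbb Z$.*

*If $\eta=P_c\eta$ solves $i\dot\eta=H\eta+P_c(g_1+g_2)$ on $[t_0,t_1]$, then*
$$\|\eta\|_*:=\|\eta\|_{L^\infty\ell^2\cap L^p\ell^{2p}}+\|w\eta\|_{L^2\ell^2}\lesssim\|\eta(t_0)\|+\|w^{-1}g_1\|_{L^2\ell^2}+\|g_2\|_{L^1\ell^2}.\tag{3}$$

*Proof.* Let $d=1$. The Wronskian of the Jost solutions is jointly continuous in $(\lambda,V)$ up to $B$, analytic in $V$, and nonzero on $(0,4)$. Regularity means that it is also nonzero at $0$ and $4$, which is true for a nonzero one-site potential. This gives the first paragraph. For regular $V$, [CT] proves that $wR(\lambda)P_cw$ is uniformly bounded and that $\|e^{-itH}P_c\|_{\ell^1\to\ell^\infty}\lesssim\langle t\rangle^{-1/3}$. Since $p\ge7$, the latter gives the homogeneous $L^p\ell^{2p}$ estimate [KT].

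Let $d\ge3$. The kernel of $e^{it\Delta}$ has modulus $\prod|J_{n_i}(2t)|$, and the Bessel functions satisfy
$$|J_n(t)|\lesssim\min\big(\langle t\rangle^{-1/3},|t^2-n^2|^{-1/4}\big).$$
Thus $\sup_n\int_L^\infty|J_n|^3dt\lesssim L^{-1/2}$. By Hölder's inequality, $R_0(\lambda):\ell^1\to\ell^\infty$ is bounded and norm continuous on each closed half-plane. So regularity is open. The formula $R=R_0(1+VR_0)^{-1}$ gives the spectral assertions and a uniform $\ell^1\to\ell^\infty$ bound on $R(\lambda)P_c$.

For density, let $V$ be finitely supported. If $(1+VR_0^+(\lambda))g=0$ with $\lambda\in B\setminus4\mathbb Z$, then $R_0^+g$ is a finitely supported solution by Lemma 3, so $g=0$. At the finitely many remaining $\lambda$, $\det(1+sVR_0^+(\lambda))$ is a nonzero polynomial in $s$.

The free decay $\langle t\rangle^{-1}$ gives the free $L^3\ell^6$ estimate. The weight $|V|^{1/2}$ is Kato smooth for $-\Delta$ and for $H$ on the range of $P_c$ [K]. Duhamel's formula and the Christ–Kiselev lemma [CK] transfer the estimate to $e^{-itH}P_c$, as in [RS].

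In all cases, the uniform resolvent bound gives the homogeneous, dual and retarded weighted $L^2$ estimates [K]. The rest of (3) follows from [CK] and Minkowski's inequality. ∎

**Lemma 5.** *Every nonempty open subset of $X$ contains a regular, finitely supported $V$ with simple eigenvalues for which $\phi_1^2,\dots,\phi_N^2$ are linearly independent.*

Since $\partial e_j/\partial V(n)=\phi_j(n)^2$, small finitely supported perturbations of such a $V$ move $e=(e_j)$ over an open set.

*Proof.* Start from a regular, finitely supported $V$. A multiple eigenvalue is split by changing $V$ at a site where its eigenspace does not vanish. So we may assume that the eigenvalues are simple. Similarly we arrange $e_i+e_j\ne4d$, so that the distances $\operatorname{dist}(e_j,B)$ are distinct.

Since $\phi_k=-R_0(e_k)V\phi_k$, a Neumann series gives $e^{y\cdot n}\phi_k\in\ell^1$ whenever $\sum2(\cosh y_i-1)<\operatorname{dist}(e_k,B)$. Suppose $\sum c_k\phi_k^2=0$, and let $e_j$ be the eigenvalue closest to $B$ with $c_j\ne0$. Then $|\phi_j|$ is bounded by a combination of the $|\phi_k|$ with $e_k$ farther from $B$. Hence the series $\hat\phi_j$ converges absolutely on $\Sigma_{e_j}$, and $\widehat{V\phi_j}=-(h-e_j)\hat\phi_j$ vanishes there. By Lemma 3, $\phi_j$ is finitely supported, which is impossible. ∎

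## 3. Resonances

An *index* is a vector $m\in\mathbb Z^N$ with $\sum m_j=1$. The unit vectors $\delta_j$ are indices. Write
$$[m]=(|m_j|)_j,\qquad|m|=\sum|m_j|,\qquad\omega_m=m\cdot e,\qquad z^m=\prod_{m_j>0}z_j^{m_j}\prod_{m_j<0}\bar z_j^{-m_j}.$$
Vectors are ordered componentwise, and $>$ means $\ge$ and $\ne$.

Call $m$ *resonant* if $\omega_m\in B$, and *admissible* if $|m|\equiv1\pmod{p-1}$. For $p=3$ every index is admissible. Define:

- $\mathcal M$, the admissible resonant indices whose $[m]$ is minimal among such indices. It is finite by Dickson's lemma.
- $\mathcal N$, the indices $k$ for which no $m\in\mathcal M$ satisfies $[k]>[m]$.
- $\mathcal E$, the resonant elements of $\mathcal N\setminus\mathcal M$. They are not admissible, so $\mathcal E=\emptyset$ if $p=3$.

On the lattice we impose three conditions.

**(G1)** $V$ is regular and the eigenvalues are simple.

**(G2)** Every three-element subset of $\{1,\dots,N\}$ contains the support of some $m\in\mathcal M$.

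**(G3)** For $m\in\mathcal N$ we have $\omega_m\notin\{0,4,\dots,4d\}$, and $\omega_m=e_j$ only if $m=\delta_j$. Distinct elements of $\mathcal M\cup\mathcal E$ have distinct frequencies.

**Lemma 6.** *Under (G1) and (G2), $|\omega_m|\ge c|m|-C$ on $\mathcal N$, with $c>0$. In particular $\mathcal E$ is finite. Conditions (G1)–(G3) hold on an open dense subset of $X$, on which $\mathcal M$ is locally constant.*

*Proof.* By (G2), at most two entries of $m\in\mathcal N$ exceed a fixed constant in modulus. Thus $m=n(\delta_i-\delta_j)+O(1)$, and the bound follows from $e_i\ne e_j$.

The bound persists when $e$ varies slightly, so only finitely many elements of $\mathcal N$ matter in (G3). Each keeps its resonant or nonresonant status. Hence $\mathcal M$ is locally constant and the conditions are open.

By Lemma 5, we may perturb $V$ so that $1,e_1,\dots,e_N$ are rationally independent. This gives (G3). For $e_i<e_j<e_k$, the indices
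$$\delta_j+\tfrac{p-1}2\big(n_1(\delta_j-\delta_i)+n_2(\delta_j-\delta_k)\big),\qquad n_1,n_2\in\mathbb N,$$
are admissible, and their frequencies are dense in $\mathbb R$. This gives (G2). ∎

Fix $m\in\mathcal M$. Let $\mathcal I$ be the set of admissible indices $k$ with $[k]\le[m]$ for which the products $k_jm_j$ are all $\ge0$ or all $\le0$. By minimality, every $k\in\mathcal I\setminus\{m\}$ is nonresonant. Define polynomials in variables $(x_k)_{k\in\mathcal I}$ by
$$P_k(x)=\kappa\sum_{\substack{k_1-k_2+k_3-\dots+k_p=k\\|k_1|+\dots+|k_p|=|k|}}x_{k_1}\cdots x_{k_p}.$$
The sum is empty if $|k|=1$. Otherwise it is nonempty, since $k_2,\dots,k_p$ can be taken to be unit vectors. Define recursively
$$\phi_{\delta_j}=\phi_j,\qquad\phi_k=-R(\omega_k)P_k(\phi)\quad(1<|k|<|m|),\qquad G_m=P_m(\phi).\tag{4}$$
These functions are real and decay exponentially, by the Combes–Thomas estimate. The Fermi golden rule is the condition

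**(FGR)** $\ T(\omega_m)G_m\ne0$ for every $m\in\mathcal M$.

Since $T\ge0$, it is equivalent to $\langle T(\omega_m)G_m,G_m\rangle>0$. It is an open condition. On $\mathbb R^3$ with $p=3$ it is exactly the hypothesis of [CM2].

In §4–5 we assume (G1)–(G3) and (FGR).

## 4. The convergent normal form

Put $Y_m=\mathbb CG_m$ for $m\in\mathcal M$. For $m\in\mathcal E$, which forces $d=1$, let $Y_m$ be the space of sequences supported in $\{0,1\}$.

In both cases $T(\omega_m)$ is positive definite on $Y_m$. In the second case, the kernel of $T(\omega_m)$ is the annihilator of the solutions of $H\psi=\omega_m\psi$, and these take arbitrary values at $0$ and $1$.

For $m\in\mathcal E$ we also have
$$(\chi,F)\mapsto(H-\omega_m)\chi-F\ \text{ is an isomorphism }Y\times Y_m\to Y.\tag{5}$$
Indeed, all homogeneous solutions are bounded, and no nonzero one decays at either end. Variation of constants from $+\infty$ determines $\chi$ uniquely on $n\ge1$, and from $-\infty$ on $n\le0$. The equations at $n=0,1$ then determine $F$.

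Let $D_j=z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j}$.

**Proposition 7.** *There are real-analytic $\Phi$ (with values in $Y$) and $\varpi$ of the form stated in Theorem 1, with $\Phi(e^{i\theta}z)=e^{i\theta}\Phi(z)$, such that*
$$\mathcal R:=H\Phi-\varpi\cdot D\Phi+f(\Phi)=\sum_{m\in\mathcal M\cup\mathcal E}F_m+\mathcal R_1,\qquad\|\mathcal R_1\|_Y\lesssim|z|\sum_{m\in\mathcal M}|z^m|.\tag{6}$$
*Here $F_m(z)=O(|z|^p)$ is analytic with values in $Y_m$, and $D_jF_m=m_jF_m$. For $m\in\mathcal M$, $F_m=z^mG_m$.*

*Proof.* Consider the monomials $z^\alpha\bar z^\beta$ with $|\alpha|-|\beta|=1$ whose degree is at least $p$ and is congruent to $1$ modulo $p-1$. Remove the monomials $z^m$ with $m\in\mathcal M$, and those with $\alpha+\beta>[m]$ for some $m\in\mathcal M$. Call the remaining set $\mathcal P$, and let $\Pi$ project power series onto it. On $\mathcal P$ we have $\alpha-\beta\in\mathcal N\setminus\mathcal M$.

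We seek $\Phi=\Phi^0+\chi$, with $\Phi^0=\sum z_j\phi_j$, and $\varpi=e+\nu$, together with a series $F$. All coefficients are real, and:

- $\chi$ is supported on $\mathcal P$, with $\chi_{\alpha\beta}\perp\phi_j$ if $\alpha-\beta=\delta_j$;
- $\nu_j$ is a series in the $|z_i|^2$, and $z_j\nu_j$ is supported on $\mathcal P$;
- $F$ is supported on the monomials of $\mathcal P$ with $\alpha-\beta\in\mathcal E$, and $F_{\alpha\beta}\in Y_{\alpha-\beta}$.

The equation $\Pi\mathcal R=F$ reads
$$(H-e\cdot D)\chi-\sum\nu_jz_j\phi_j-F=\Pi\big(\nu\cdot D\chi-f(\Phi^0+\chi)\big).\tag{7}$$

Use the algebra norm $\|g\|_r=\sum\|g_{\alpha\beta}\|_Y\,r^{|\alpha|+|\beta|}$ and its scalar analogue. Give the unknowns the norm
$$\|\chi\|_r+\sum_j\big(\|D_j\chi\|_r+r\|\nu_j\|_r\big)+\|F\|_r .$$
We invert the left side of (7) one coefficient at a time, with $k=\alpha-\beta$. For $k=\delta_j$ we use the reduced resolvent, and $\nu_j$ absorbs the $\phi_j$ component. For $k\in\mathcal E$ we use (5). Otherwise we use $R(\omega_k)$.

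Since $H$ is bounded on $Y$, Lemma 6 gives $\|R(\omega_k)\|_{Y\to Y}\lesssim|k|^{-1}$ for large $k\in\mathcal N$. The finitely many remaining inverses are bounded on $Y$ for small $a$. So the left side of (7) has an inverse that is bounded uniformly in $r$.

On a ball of radius $Cr^p$, the right side has norm $O(r^p)$ and Lipschitz constant $O(r^{p-1})$. For small $r$, the contraction principle solves (7), with $\|\mathcal R\|_r<\infty$.

For $m\in\mathcal E$, let $F_m$ be the part of $F$ with $\alpha-\beta=m$. Every term involving $\nu$ contains a factor $|z_i|^2$. Hence, for $m\in\mathcal M$, the coefficients of $z^k$ in $\Phi$, for $k\in\mathcal I\setminus\{m\}$, satisfy (4), and the coefficient of $z^m$ in $\mathcal R$ is $G_m$. All remaining monomials of $\mathcal R$ have $\alpha+\beta>[m]$ for some $m\in\mathcal M$. This gives (6) for $|z|\le r/2$. ∎

## 5. The dynamics

Let $\Theta(z)=\sum_{\mathcal M\cup\mathcal E}\|F_m(z)\|_Y$ and $Z=\{\Theta=0\}$. This set is invariant under rotation of each coordinate, and $\|\mathcal R_1\|_Y\lesssim|z|\Theta$.

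**Proof of (a).** On $Z$ we have $\mathcal R=0$, which gives the exact solutions. By (G2), no point of $Z$ has three nonzero coordinates. The function $F_m$ vanishes wherever $z_j=0$ for some $j\in\operatorname{supp}m$. So $Z$ contains the stated axes and planes. If $p=3$, every other coordinate plane supports some $m\in\mathcal M$, and so meets $Z$ only in its axes.

**The main estimate.** The $\ell^2$ norm $\varepsilon$ of $u$ is conserved, and solutions are global. For small $\varepsilon$, the inverse function theorem gives
$$u=\Phi(z)+\eta,\qquad\eta=P_c\eta,\qquad|z|+\|\eta\|\lesssim\varepsilon .$$
With $\zeta_j=\dot z_j+i\varpi_jz_j$, equation (1) becomes
$$i\dot\eta=H\eta+\mathcal R+f(\Phi+\eta)-f(\Phi)-i\,d\Phi(z)\zeta .$$
Pointwise, $|f(\Phi+\eta)-f(\Phi)-f(\eta)|\lesssim\varepsilon^2w^2|\eta|$. Also $d\Phi=d\Phi^0+O(\varepsilon^2)$ and $P_c\,d\Phi^0=0$. Applying $1-P_c$ and $P_c$ therefore gives
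$$|\zeta|\lesssim\Theta+\varepsilon^2\|w\eta\|,\qquad i\dot\eta=H\eta+P_c\Big(\sum F_m+g_1+f(\eta)\Big),\tag{8}$$
where $\|w^{-1}g_1\|\lesssim\varepsilon\Theta+\varepsilon^2\|w\eta\|$.

Fix an interval $[t_0,t_1]$ and put
$$U=\|\eta\|_*+\|\Theta\|_{L^2},\qquad U_0=\sum_{i=0,1}\big(\|\eta(t_i)\|+\Theta(z(t_i))\big).$$
By (3),
$$\|\eta\|_*\lesssim U_0+\|\Theta\|_{L^2}+\varepsilon U+U^p.\tag{9}$$

Let $b_m(t)=1_{[t_0,t_1]}F_m(z(t))$, $b=\sum b_m$, and $\hat b(\tau)=\int e^{i\tau t}b\,dt$. The spectral theorem, Duhamel's formula for (8), and (3) give
$$\Big(\int_B\langle T(\tau)\hat b(\tau),\hat b(\tau)\rangle d\tau\Big)^{1/2}=\Big\|\int e^{itH}P_cb\,dt\Big\|\lesssim U_0+\varepsilon U+U^p.\tag{10}$$

Choose disjoint intervals $I_m\subset B\setminus4\mathbb Z$, centred at $\omega_m$, on which $T$ is uniformly positive definite on $Y_m$. Inside $[t_0,t_1]$,
$$(i\partial_t-\omega_m)b_m=(m\cdot\nu)F_m+i\,dF_m\,\zeta ,$$
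which has $L^2$ norm $O(\varepsilon^2U)$. The endpoints contribute point masses of size $O(U_0)$. Taking Fourier transforms and dividing by $\tau-\omega_m$ yields
$$\|\hat b_m\|_{L^2(\mathbb R\setminus I_m)}\lesssim U_0+\varepsilon^2U.\tag{11}$$

On $I_m$, write $\hat b_m=\hat b-\sum_{k\ne m}\hat b_k$ and use the positivity of $T$, (10) and (11). Plancherel's theorem then gives $\|\Theta\|_{L^2}\lesssim U_0+\varepsilon U+U^p$. Together with (9), this gives $U\lesssim U_0+U^p$. Since $U_0\lesssim\varepsilon$, continuity in $t_1$ yields
$$U\lesssim U_0\lesssim\varepsilon\quad\text{on every interval.}\tag{12}$$

**Proof of (b).** By (3), (8) and (12), $e^{itH}\eta(t)$ converges in $\ell^2$. As $V$ is trace class, the wave operators exist and are complete. So $\eta(t)-e^{it\Delta}\eta_+\to0$ for some $\eta_+$, and in particular $\eta\to0$ in $\ell^\infty$. The function $\Theta(z(t))$ is Lipschitz and square integrable, so it tends to $0$. Thus all limit points of $z(t)$ lie in $Z$.

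The mass $M=\|u\|^2$ and the energy $E=\langle Hu,u\rangle+\frac{2\kappa}{p+1}\sum|u|^{p+1}$ are conserved. Moreover,
$$M(u)=M(\Phi(z))+\|\eta\|^2+o(1),\qquad E(u)=E(\Phi(z))+\langle H\eta,\eta\rangle+o(1).$$
So $M(\Phi(z(t)))$ and $E(\Phi(z(t)))$ converge.

Put $\rho_j=|z_j|^2$. On the part of $Z$ in the $(i,j)$ plane, $M\circ\Phi$ and $E\circ\Phi$ are invariant under the flow in (a) and under common phase rotations. Since $\varpi_i\ne\varpi_j$, they equal their averages over both angles. These averages are analytic in $(\rho_i,\rho_j)$, with linear parts $\rho_i+\rho_j$ and $e_i\rho_i+e_j\rho_j$. They therefore determine $(\rho_i,\rho_j)$ near $0$. (For $N=1$ the mass suffices.)

Hence $\rho(t)$ has finitely many limit points. Its limit set is connected, so it converges. Take $z_j^+=\lim\rho_j^{1/2}$.

**Proof of (c).** The same conclusions hold as $t\to-\infty$. Precompactness and $\eta\to0$ in $\ell^\infty$ imply $\|\eta(t)\|\to0$ as $t\to\pm\infty$. Letting $t_0\to-\infty$ and $t_1\to\infty$ in (12) gives $\eta\equiv0$ and $\Theta\equiv0$. Then $\zeta\equiv0$ by (8). ∎

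It remains to prove that (FGR) holds on a dense set.

## 6. An identity forced by failure of the FGR

Fix $m\in\mathcal M$, and let $j$ range over $\operatorname{supp}m$. In this section $H$ is one of the compactly supported perturbations of $-\Delta$ used in §7–8. For these operators, $R^\pm(\lambda)$ is analytic near $\omega_m$ between exponentially weighted spaces.

Put $\phi_m=-R^+(\omega_m)G_m$. Then
$$(H-\omega_k)\phi_k=-P_k(\phi)\qquad(k\in\mathcal I).\tag{13}$$
Let $\psi_m=T(\omega_m)g$, with $g$ real and compactly supported. By downward induction on $|k|$, choose real square-integrable $\psi_k$, for $k\ne m$, such that
$$(H-\omega_k)\psi_k=-\sum_l\partial_kP_l(\phi)\,\psi_l+\beta_k\phi_k .\tag{14}$$
Here $\partial_k=\partial/\partial x_k$. The constant $\beta_k$ is zero unless $k$ is a unit vector, in which case it is chosen to make (14) solvable.

**Lemma 8.** *Let $\sigma$ be a finite set of sites, or a bounded open subset of $\mathbb R^3$. Suppose that, for every real test function $W$ on $\sigma$, the operator $H+sW$ satisfies $T(\omega_m)G_m=0$ for all small real $s$. Then*
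$$S:=\sum_{k\in\mathcal I}\phi_k\psi_k\in\operatorname{span}\{\phi_j^2\}\quad\text{on }\sigma .$$

*Proof.* Take $W$ orthogonal to all $\phi_j^2$, and let a dot denote $d/ds$ at $s=0$. Then $\dot e_j=0$, so $\dot\omega_k=0$ for all $k$.

By hypothesis $R^+G_m$ is real for all small $s$. Hence so is its derivative $R^+(\dot G_m+W\phi_m)$. Thus $T(\dot G_m+W\phi_m)=0$, and pairing with $g$ gives
$$\Big\langle\psi_m,\ W\phi_m+\sum_k\partial_kP_m\,\dot\phi_k\Big\rangle=0 .$$
For $l\ne m$, differentiating (13) gives
$$(H-\omega_l)\dot\phi_l+W\phi_l+\sum_k\partial_kP_l\,\dot\phi_k=0.$$
Pair this with $\psi_l$, add all these identities, and use (14). The result is
$$\langle W,S\rangle+\sum_j\beta_{\delta_j}\langle\dot\phi_j,\phi_j\rangle=0.$$
The sum vanishes because the $\phi_j$ are normalized. So $S$ is orthogonal to every $W$ that is orthogonal to the $\phi_j^2$. ∎

We will contradict Lemma 8 by computing one coefficient of $S$. In both settings the coefficient has the following form. Given nonzero numbers $a_k$ (for $|k|>1$) and $b_k$ (for $k\ne m$), define
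$$x_{\delta_j}=1,\quad x_k=\frac{P_k(x)}{a_k},\qquad y_m=1,\quad y_k=\frac1{b_k}\sum_l\partial_kP_l(x)y_l,\qquad\Xi=\sum_kx_ky_k.\tag{15}$$
If all $a_k,b_k$ are positive, every nonzero term $x_ky_k$ has the sign $\kappa^{(|m|-1)/(p-1)}$, and $x_m\ne0$. Therefore
$$a_k,b_k>0\ \text{ for all }k\quad\Longrightarrow\quad\Xi\ne0.\tag{16}$$

## 7. The FGR on the lattice

Since $\mathcal M$ is finite and each condition in (FGR) is open, it suffices to rule out the following situation. There is a nonempty open set $\mathcal U\subset X$ on which (G1)–(G3) hold, $\mathcal M$ is constant, and $T(\omega_m)G_m=0$ for a fixed $m\in\mathcal M$.

### Step 1. Choice of the eigenvalues

Let $h_1(\lambda)=2d-\lambda-\lambda^{-1}$. For $k\in\mathcal I$, let $\lambda_k$ be a root of $h_1(\lambda)=\omega_k$. Write $\lambda_j=\lambda_{\delta_j}$ and $\mu=\lambda_m$, and set
$$\Lambda_k=\prod\lambda_j^{|k_j|},\qquad\Lambda_k'=\mu\Lambda_m/\Lambda_k,\qquad a_k=\omega_k-h_1(\Lambda_k),\qquad b_k=\omega_k-h_1(\Lambda_k').$$
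Call $e$ *good* if, for every choice of roots:

1. distinct Laurent monomials $\prod\lambda_k^{n_k}$ with $\sum|n_k|\le|m|+1$ have distinct values;
2. $\Xi\ne0$.

Condition 1 makes the denominators in (15) nonzero. Goodness is an open condition. We show that it is dense.

If a relation $\prod\lambda_k^{n_k}=1$ held on an open set of $e$, logarithmic differentiation would give
$$\sum_k\pm n_k\,k\,\big((\omega_k-2d)^2-4\big)^{-1/2}=0 .$$
Distinct indices are not parallel. Continue this identity analytically towards a generic point of the hyperplane $\omega_k=2d+2$. Only the $k$-th term can blow up there, so $n_k=0$. This proves that condition 1 is dense.

Next, $\Xi$ is a rational function of $((\lambda_j),\mu)$ on the hypersurface
$$\mu+\mu^{-1}=\sum m_j(\lambda_j+\lambda_j^{-1}),$$
which is irreducible by (2). At the point $\lambda_j=\mu=\frac12$, every denominator equals $h_1(\frac12)-h_1(2^{-q})$ for some $q\ge3$, and so is positive. By (16), $\Xi\not\equiv0$. The map from the hypersurface to $(e_j)_{j\in\operatorname{supp}m}$ is finite, so the zeros of $\Xi$ project into a proper algebraic set. This proves density.

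By Lemma 5, we can fix a finitely supported $V_0\in\mathcal U$ with good $e$.

### Step 2. A one-dimensional channel

Let $\sigma=\{(L+i,0,\dots,0):1\le i\le\ell\}$. Here $\ell$ is large, depending only on $m$ and $p$, and $L$ is so large that $V_0=0$ on $\sigma$. Fix $n^0\in\sigma$ and take $g=1_{\{n^0\}}$ in §6. We construct an operator $H$ such that:

- **(i)** its $e$ is good and the hypothesis of Lemma 8 holds;
- **(ii)** on $\sigma$ it acts as $2d\,u(n)-u(n+1)-u(n-1)$, where $n$ is the first coordinate;
- **(iii)** neither $\psi_m$ nor any $\phi_j$ vanishes identically on $\sigma$.

For $d=1$, the operator $-\Delta+V_0$ has these properties.

Let $d\ge3$, and let $K$ be the set of neighbours of $\sigma$ in the last $d-1$ directions. We will impose Dirichlet conditions on $K$, which gives (ii) if $V=0$ on $\sigma$. To reach them, consider
$$-\Delta+V+\theta^{-1}1_K .$$
Here $V$ lies in a small complex ball about $V_0$ in the space $\{V:e^{|n|}V(n)\to0\}$, with the weighted supremum norm. The parameter $\theta$ lies in a small connected neighbourhood of $i[0,\infty]$ in the Riemann sphere. Adding $\theta^{-1}1_K$ replaces a resolvent $R$ by
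$$R-R1_K(\theta+1_KR1_K)^{-1}1_KR,\tag{17}$$
and $\theta=0$ gives the Dirichlet resolvent.

*Analytic continuation.* Let $R_{0,\theta}$ be (17) with $R=R_0$. For real $\lambda\notin B$, the matrix $1_KR_0(\lambda)1_K$ is real, symmetric, definite and independent of $L$. So $R_{0,\theta}(\lambda)$ is analytic for our $\theta$ and for $\lambda$ in fixed discs about the $\omega_k$, $k\ne m$. Its kernel is $O(e^{-c|n-n'|})$ uniformly in $L$. Its difference from $R_0$ is exponentially small in $L$ when either argument lies in $\operatorname{supp}V_0$.

The full resolvent is $R_{0,\theta}-R_{0,\theta}(1+VR_{0,\theta})^{-1}VR_{0,\theta}$. For $L$ large and the ball small, the second term is uniformly close to the corresponding term for $-\Delta+V_0$, away from the poles of the latter. Hence the Riesz projections about the $e_j$ still have rank one. It follows that the $e_j$, unnormalized eigenfunctions $\phi_j$, and all the functions in (4) are analytic in $(V,\theta)$. Also $e_j$ stays as close as we wish to $e_j(V_0)$. Normalization is irrelevant, because $G_m$ is homogeneous in each $\phi_j$.

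Since $\omega_m$ is not a critical value of $h$, deforming the torus of integration continues $R_0^\pm$ analytically to a disc about $\omega_m$, as operators $Y\to Y^*$. The same then holds for $R_V^\pm=R_0^\pm(1+VR_0^\pm)^{-1}$, on a disc independent of $L$. By (17), $T(\omega_m)G_m$ is meromorphic in $(V,\theta)$, with denominator $\prod_\pm\det(\theta+1_KR_V^\pm1_K)$. It vanishes for real $V$ and large real $\theta$, by the definition of $\mathcal U$. So it vanishes identically.

*The endpoint $\theta=0$.* Let $V$ be real and finitely supported. Suppose $g'$ is supported in $K\cup\{n^0\}$, that $v=R_V^+(\omega_m)g'$ vanishes on $K$, and that $\langle v,g'\rangle$ is real. We claim that $g'=0$.

Lemma 3, applied to $g'-Vv$, shows that $v$ is finitely supported. If $v\neq0$, take a point $n$ of its support with largest first coordinate. Then $g'\ne0$ at $n+(1,0,\dots,0)$. Since $n\notin K$, this forces $n_1<n^0_1$. In the same way, the smallest first coordinate in the support exceeds $n_1^0$. This is absurd, and the claim follows.

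The claim with $g'(n^0)=0$ shows that $1_KR_V^\pm1_K$ is invertible. Thus the Dirichlet operator satisfies $T(\omega_m)G_m=0$ for all such $V$, which gives (i). The claim with $g'(n^0)=1$ shows that $\psi_m(n^0)\ne0$.

*The eigenfunctions.* Let $V$ range over the real potentials in the ball that vanish on $\sigma$. Let $O$ be the set of sites of $\mathbb Z^d\setminus K$ where the Dirichlet eigenfunction $\phi_j$ vanishes for all these $V$. Suppose $\sigma\subset O$, and let $R^\perp$ be the reduced resolvent at $e_j$. For $n\in O$ and $n'\notin O\cup K$,
$$0=\frac{\partial\phi_j(n)}{\partial V(n')}=-R^\perp(n,n')\phi_j(n').$$
By analyticity, $R^\perp(n,n')\equiv0$. So $R^\perp$ preserves $\ell^2(O)$.

On $\ell^2(O)$ we have $(H-e_j)R^\perp=1$. Hence the restriction of $R^\perp$ is self-adjoint and injective, and so has dense range. It follows that $H$ preserves $\ell^2(O)$. This is impossible, because $\mathbb Z^d\setminus K$ is connected and $O$ is a nonempty proper subset.

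By analyticity, $\phi_j|_\sigma\ne0$ for an open dense set of these $V$. Choosing a finitely supported $V$ that works for all $j$ gives (iii).

### Step 3. The contradiction

By (ii) and (iii), we may choose the roots so that, on $\sigma$,
$$\phi_j=A_j\lambda_j^n+A_j'\lambda_j^{-n},\qquad\psi_m=A_0\mu^n+A_0'\mu^{-n},\qquad A_j,A_0\ne0 .$$
Equations (13) and (14) are constant-coefficient recurrences on $\sigma$. By induction, each $\phi_k$, each $\psi_k$, and $S$ is there a sum of terms $\pi(n)\Lambda^n$. Here $\pi$ is a polynomial whose degree is bounded in terms of $m$ and $p$, and $\Lambda$ is one of the monomials in condition 1.

Give $\prod\lambda_k^{n_k}$ the *weight* $\sum n_k$. Weights add under multiplication. Solving a recurrence preserves the monomials of the source and adds only monomials of weight $\pm1$. The terms $\beta_k\phi_k$ also have weight $\pm1$. Induction therefore gives
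$$\phi_k=x_k\prod A_j^{|k_j|}\,\Lambda_k^n+(\text{terms of weight}<|k|),$$
$$\psi_k=y_kA_0\prod A_j^{|m_j|-|k_j|}\,(\Lambda_k')^n+(\text{terms of weight}<|m|-|k|+1),$$
with $x_k,y_k$ as in (15). So the coefficient of $(\mu\Lambda_m)^n$ in $S$ is
$$\Xi\,A_0\prod A_j^{|m_j|}\ne0.$$

This monomial has weight $|m|+1\ge4$, whereas the monomials in $\phi_j^2$ have weight at most $2$. For $\ell$ large, the finitely many sequences $n^i\Lambda^n$ involved are linearly independent on $\sigma$. This contradicts Lemma 8.

Thus (G1)–(G3) and (FGR) hold on an open dense set, and **Theorem 1 is proved.** ∎

## 8. The FGR on $\mathbb R^3$

Besides (FGR), the theorem of [CM2] assumes that $0$ is neither an eigenvalue nor a resonance, and that the eigenvalues are simple and rationally independent. As noted there, these assumptions are generic. The first two conditions define an open dense set. For $V\in C_c^\infty$, the $\phi_j^2$ have distinct exponential decay rates, so $V\mapsto e$ is a submersion, and rational independence is residual.

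For such potentials $\mathcal N$ is finite [CM2, §1], so $\mathcal M$ is constant nearby. As in §7, it suffices to rule out that $T(\omega_m)G_m=0$ on a nonempty open set $\mathcal U$ of Schwartz potentials.

Take $V_0\in\mathcal U\cap C_c^\infty$, and choose $g$ so that $\psi_m\ne0$. By unique continuation, we may place the origin outside $\operatorname{supp}V_0$, at a point where $\psi_m$ and all $\phi_j$ are nonzero. Write $r=|x|$. Fix $r_0$ so small that, on $r<r_0$, $V_0$ vanishes and these functions have no zeros. Let $\sigma=\{0<r<r_0\}$.

### Step 1. Inserting an inverse-square singularity

Let $v=r^{-1}1_\sigma$. By Hardy's inequality, multiplication by $v$ is bounded from $H^1$ to $L^2$. For small complex $b\in L^\infty(\sigma)$, the form sum $-\Delta+V_0+bv^2$ has resolvent
$$R-Rv(1+b\,vRv)^{-1}b\,vR .\tag{18}$$
This formula applies near the nonresonant frequencies, on circles about the $e_j$, and to the analytic continuations of $R^\pm$ near $\omega_m>0$.

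Work in $e^{-a|x|}H^1$. A product of three elements of this space lies in $e^{-a|x|}L^2$, which the nonresonant resolvents map back into it. Thus $e_j$, $\phi_k$ and $T(\omega_m)G_m$ are analytic in $b$ on a ball in $L^\infty$.

For real $b\in C_c^\infty(\sigma)$, the function $s\mapsto T(\omega_m)G_m$, evaluated at $sb$, vanishes for small real $s$. By analyticity, $T(\omega_m)G_m=0$ for all such $b$ in the ball.

If $b_n\to b$ almost everywhere within a smaller ball, the operators (18) converge strongly, locally uniformly in the spectral parameter. So the Riesz projections, the eigenvalues, the functions (4) and $T(\omega_m)G_m$ converge. Hence $T(\omega_m)G_m=0$ for every small real $b\in L^\infty(\sigma)$.

Lemma 8 therefore applies to
$$H=-\Delta+V_0+c\,r^{-2}1_\sigma$$
for all small $c>0$.

### Step 2. Expansion at the origin

The positive indicial roots of $-\Delta+cr^{-2}$ are
$$\gamma_l=-\tfrac12+\sqrt{(l+\tfrac12)^2+c},\qquad l=0,1,\dots$$
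As functions of $c$, they have distinct branch points. So $1,\gamma_0,\gamma_1,\dots$ are rationally independent for all but countably many $c$. Fix such a $c$, small enough that the spherical means of $\phi_j$ and $\psi_m$ at $r=r_0/2$ are still nonzero.

We use the standard expansion theorem at a conical point [Ko, KMR]. Suppose $u\in H^1$ solves $(-\Delta+cr^{-2}-\omega)u=F$ near $0$. Suppose $F$ has a differentiable asymptotic expansion in terms $r^\gamma(\log r)^i\,\pi(x/r)$, with $\pi$ smooth and positive exponents $\gamma\to\infty$. Then $u$ has such an expansion. Its exponents have the form $\gamma+2+2n$, with $\gamma$ an exponent of $F$, or $\gamma_l+2n$, where $n\ge0$ is an integer.

By (13) and (14), all $\phi_k$ and $\psi_k$ have such expansions, with exponents $n+\sum n_l\gamma_l$. Define the *weight* of this exponent to be $\sum n_l$. It is well defined by rational independence. Put
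$$\Gamma(q)=q(\gamma_0+1)-1 .$$
Say that a function has *type* $(q,A)$ if all its exponents have weight at most $q$, and its part of weight $q$ is $Ar^{\Gamma(q)}$ plus terms with larger exponents.

The functions $\phi_j$ and $\psi_m$ solve homogeneous equations, so they have types $(1,A_j)$ and $(1,A_0)$. These constants are nonzero, because each spherical mean is a nonzero multiple of the regular radial solution $r^{\gamma_0}(1+O(r^2))$.

Consider a product of three functions of types $(q_i,\cdot)$, with $q=q_1+q_2+q_3$. Its part of weight $q$ begins with a constant multiple of $r^{\Gamma(q)-2}$. For $q\ge3$, the exponent $\Gamma(q)$ is not an indicial root, and
$$(-\Delta+cr^{-2})r^{\Gamma(q)}=-d(q)\,r^{\Gamma(q)-2},\qquad d(q)=\Gamma(q)(\Gamma(q)+1)-\gamma_0(\gamma_0+1)>0 .$$
Homogeneous solutions and the terms $\beta_k\phi_k$ have weight $1$, so they do not affect this part.

Take $a_k=d(|k|)$ and $b_k=d(|m|-|k|+1)$ in (15). By induction, $\phi_k$ and $\psi_k$ have types
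$$\Big(|k|,\ x_k\prod A_j^{|k_j|}\Big)\qquad\text{and}\qquad\Big(|m|-|k|+1,\ y_kA_0\prod A_j^{|m_j|-|k_j|}\Big).$$
Hence the expansion of $S$ contains the term
$$\Xi\,A_0\prod A_j^{|m_j|}\ r^{(|m|+1)(\gamma_0+1)-2}.$$
It is nonzero by (16), and it has weight $|m|+1\ge4$. All terms of $\phi_j^2$ have weight $2$. This contradicts Lemma 8, and **Theorem 2 is proved.** ∎
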